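\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}

\title[Cohomologically product quasitoric manifolds]
{A short proof that cohomologically product quasitoric manifolds
are generalized Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a quasitoric manifold over a product of simplices. Choi, Masuda
and Suh proved that $M$ is equivalent, hence homeomorphic, to a generalized
Bott manifold whenever its rational cohomology ring is that of a product of
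complex projective spaces. We derive this theorem by evaluating one polynomial
identity at two points and counting dimensions. The proof needs no induction
over faces, no normal form for minimal counterexamples, and no minors of size
greater than two. We also give a short direct proof of their characterization
of generalized Bott manifolds by invariant almost complex structures.
\end{abstract}

\maketitle

\section{Introduction}

Quasitoric manifolds were introduced by Davis and Januszkiewicz \cite{DJ} as
topological counterparts of smooth projective toric varieties. When the orbit
polytope is a product of simplices, the basic examples are the generalized Bott
manifolds, built from a point by repeatedly projectivizing a sum of complex
line bundles. There are other examples, such as $\C P^2\#\C P^2$ over a square,
so one wants criteria that single out the generalized Bott manifolds.

Building on Dobrinskaya \cite{Do} and on the study of cubes by Masuda and Panov
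\cite{MP}, Choi, Masuda and Suh gave two such criteria. A quasitoric manifold
over a product of simplices is equivalent to a generalized Bott manifold
exactly when, up to equivalence, it carries an invariant almost complex
structure \cite[Theorem 6.4]{CMS}. Their paper culminates in the theorem that
this is always the case when the rational cohomology ring is that of a product
of complex projective spaces \cite[Theorem 8.1]{CMS}. The latter result is
applied to cohomological rigidity in \cite{CMS2} and \cite{PS}. Wiemeler
\cite[Corollary 2.5]{Wi} has a different argument with a stronger conclusion,
but he assumes integral coefficients and excludes factors $\C P^1$. The
original proof is the only one we know of in full generality.

Our aim is a simpler proof of \cite[Theorem 8.1]{CMS}, which is
Theorem~\ref{thm:main} below. The original proof is an induction in three
steps. First, the hypothesis is shown to pass to the submanifolds over faces.
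Next, a lemma going back to \cite{Do} puts the matrix of a minimal
counterexample into a cyclic normal form, in which a product of entries equals
$\pm2$. Last, this form is excluded by a case analysis according to the
dimensions and the number of the simplices. We dispense with all three steps.
If the matrix cannot be made triangular, then its directed graph has a cycle.
Any cycle at all imposes a linear equation on the degree two classes $x$ with
$x^{d+1}=0$, for a suitable $d$, and a product of projective spaces has too
many such classes to satisfy it.

The starting point is taken from \cite{CMS}. Our equation \eqref{eq:linear}
occurs in the proof of their Lemma 7.4 for the cyclic normal form, and in the
case of two simplices they obtain it, as we do, by substituting a zero of a
relation and taking absolute values. We add two observations: the substitution
works for an arbitrary matrix, and the resulting equation can be read as a
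constraint on the cohomology class rather than on the matrix.

So that both criteria are covered, we also prove \cite[Theorem 6.4]{CMS}
(Theorem~\ref{thm:complex}), without appealing to the results of \cite{MP} on
which the original proof rests. That proof is a short arrangement of known
ideas, and Theorem~\ref{thm:main} does not depend on it.

Section~\ref{sec:general} states the two results that we quote, both from
\cite{DJ}. Section~\ref{sec:matrix} sets up vector matrices and their graphs.
Section~\ref{sec:bott} treats generalized Bott towers and almost complex
structures. The evaluation at two points is carried out in
Section~\ref{sec:ring}, and the main theorem follows in
Section~\ref{sec:product}. Statements in \cite{CMS} and \cite{MP} are numbered
as in the arXiv versions.

\section{General facts}\label{sec:general}

Let $P$ be a simple convex polytope of dimension $n$ and let $T=(S^1)^n$. A
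\emph{quasitoric manifold} over $P$ is a closed smooth $2n$-manifold $M$ with a
smooth $T$-action, locally modelled on the standard action on $\C^n$, together
with a map $\pi\colon M\to P$ identifying $M/T$ with $P$ as a manifold with
corners. Two of them are \emph{equivalent} if some homeomorphism between them
covers the identity of $P$ and is equivariant up to an automorphism of $T$.

For each facet $F$, the submanifold $\pi^{-1}(F)$ is fixed by a unique circle
subgroup of $T$. This circle is given by a primitive vector
$\lambda(F)\in\Hom(S^1,T)\cong\Z^n$, whose sign may be chosen freely. The map
$\lambda$ is the \emph{characteristic function}. By the local model, the
vectors $\lambda(F)$ of the $n$ facets through any vertex form a basis of
$\Hom(S^1,T)$. We use the following standard facts.

\begin{enumerate}
\item[(DJ1)] \cite[Proposition 1.8]{DJ} Two quasitoric manifolds over $P$ are
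equivalent if and only if their characteristic functions agree up to signs and
an automorphism of $\Hom(S^1,T)$.
\item[(DJ2)] \cite[Theorem 4.14]{DJ} The ring $H^*(M;\Z)$ has one generator
$\omega_F$ of degree two for each facet $F$. Its defining relations are
$\omega_{F_1}\cdots\omega_{F_r}=0$ whenever $F_1\cap\dots\cap F_r=\emptyset$,
and the $n$ coordinates of the equation $\sum_F\omega_F\lambda(F)=0$.
\end{enumerate}

\section{Vector matrices}\label{sec:matrix}

For the rest of the paper, $M$ is a quasitoric manifold over
\[
P=\Delta^{n_1}\times\dots\times\Delta^{n_m},\qquad n_k\ge1,\quad
n_1+\dots+n_m=n.
\]
We recall the description of $M$ in \cite[Section 3]{CMS}. The $k$-th factor
contributes facets $F^k_0,\dots,F^k_{n_k}$. We label the vertices by tuples
$v=(j_1,\dots,j_m)$ with $0\le j_k\le n_k$, so that $v$ lies on every facet
except $F^1_{j_1},\dots,F^m_{j_m}$. The vectors $e^k_j=\lambda(F^k_j)$ with
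$j\ge1$ belong to the vertex $(0,\dots,0)$, so they form a basis. Write
\begin{equation}\label{eq:A}
-\lambda(F^i_0)=\sum_{k=1}^m\sum_{j=1}^{n_k}a^k_{ij}\,e^k_j
\qquad(i=1,\dots,m).
\end{equation}
The \emph{vector matrix} $A$ of $M$ is the $m\times m$ array with the vector
$\mathbf a^k_i=(a^k_{i1},\dots,a^k_{in_k})$ in row $i$ and column $k$. (There
is no minus sign in \cite{CMS}. As the signs of $\lambda$ are free, the same
matrices arise.)

For a vertex $v=(j_1,\dots,j_m)$, put $I=\{k\mid j_k\ne0\}$ and
\[
D(v)=\det\bigl(a^k_{ij_k}\bigr)_{i,k\in I},\qquad D(0,\dots,0)=1.
\]
These numbers are the \emph{principal minors} of $A$. Let $\mathcal B(v)$ be
the list obtained from the ordered basis $(e^k_j)$ by replacing $e^k_{j_k}$
with $-\lambda(F^k_0)$ for each $k\in I$. Its determinant with respect to
$(e^k_j)$ is $D(v)$. Up to signs, it consists of the vectors $\lambda(F)$ with
$v\in F$. Hence $D(v)=\pm1$.

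In particular $a^k_{kj}=\pm1$, and we always choose the signs of $\lambda$ so
that these entries are $1$. The minors of size one and two then read
\begin{equation}\label{eq:minors}
a^k_{kj}=1,\qquad 1-a^k_{ij}\,a^i_{kt}=\pm1\quad(i\ne k).
\end{equation}
Replacing each $\lambda(F^k_j)$ by $\epsilon^k_j\lambda(F^k_j)$, with
$\epsilon^k_j=\pm1$, multiplies $a^k_{ij}$ by $\epsilon^i_0\epsilon^k_j$. Our
normalization survives only if $\epsilon^k_j=\epsilon^k_0$ for all $k$ and $j$.
So neither the principal minors nor the positions of the zero entries depend on
the remaining choices.

Renumbering the factors of $P$ permutes the rows and columns of $A$
simultaneously, and the resulting matrices are called \emph{conjugate} to $A$.
We call $A$ \emph{unipotent upper triangular} if $\mathbf a^k_i=\mathbf 0$ for
all $i>k$. As in Choi's work on small covers \cite{Ch}, we attach to $A$ the
directed graph $\Gamma$ on $\{1,\dots,m\}$ with arrows
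\[
i\to k\quad\Longleftrightarrow\quad
i\ne k\ \text{ and }\ \mathbf a^k_i\ne\mathbf 0.
\]
A finite directed graph without directed cycles can be numbered so that all
arrows increase. Thus \emph{if $\Gamma$ has no directed cycle, then $A$ is
conjugate to a unipotent upper triangular vector matrix.}

\section{Generalized Bott towers}\label{sec:bott}

\begin{definition}
A \emph{generalized Bott tower} is a sequence of bundles
$B_m\to\dots\to B_1\to B_0$ in which $B_0$ is a point and
$B_k=P(\C\oplus\xi_k)$ for a sum $\xi_k$ of $n_k$ complex line bundles over
$B_{k-1}$. Its stages are called \emph{generalized Bott manifolds}.
\end{definition}

The torus action on $B_k$ is obtained by lifting the action on $B_{k-1}$ to
each summand of $\xi_k$ and letting $n_k$ new circles rotate the summands. In
this way $B_m$ is a smooth projective toric variety, on which $T$ acts
holomorphically, and a quasitoric manifold over $P$.

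The next proposition and its construction are those of
\cite[Proposition 6.2]{CMS}. We include the proof for completeness.

\begin{proposition}\label{prop:tower}
If $A$ is conjugate to a unipotent upper triangular vector matrix, then $M$ is
equivalent to a generalized Bott manifold.
\end{proposition}

\begin{proof}
Renumber the factors so that $A$ is triangular. Let $S_l$ be the unit sphere in
$\C^{n_l+1}$, with coordinates $z^l_0,\dots,z^l_{n_l}$. Let
$(t_1,\dots,t_k)\in(S^1)^k$ act on $S_1\times\dots\times S_k$ by
\[
z^l_0\mapsto t_l\,z^l_0,\qquad z^l_j\mapsto t_l\,\chi^l_j\,z^l_j\quad(j\ge1),
\qquad\text{where }\ \chi^l_j=\prod_{i<l}t_i^{a^l_{ij}}.
\]
An element that fixes a point has $t_1=1$, then $t_2=1$, and so on. So the
action is free; let $B_k$ be the quotient. Dividing by the last circle first,
we see that $B_k=P(\C\oplus\xi_k)$, where $\xi_k$ is the sum of the line
bundles over $B_{k-1}$ associated with the characters
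$\chi^k_1,\dots,\chi^k_{n_k}$.

The torus $T$ acts on the generalized Bott manifold $B_m$ by rotating the
coordinates $z^l_j$ with $j\ge1$, and $(|z^l_j|^2)_{l,j}$ is the orbit map onto
$P$. Take $e^l_j$ to be the circle that rotates $z^l_j$. It fixes
$\{z^l_j=0\}$. On $\{z^i_0=0\}$, the circle $\sum_{l,j}a^l_{ij}e^l_j$ acts in
the same way as $t_i$, hence trivially in the quotient. So $B_m$ has the
characteristic function \eqref{eq:A}, and (DJ1) applies.
\end{proof}

The rest of this section is not needed for Theorem~\ref{thm:main}.

\begin{theorem}[{\cite[Theorem 6.4]{CMS}}]\label{thm:complex}
Each of the following conditions implies the other two.
\begin{enumerate}
\item The equivalence class of $M$ contains a generalized Bott manifold.
\item The equivalence class of $M$ contains a quasitoric manifold with a
$T$-invariant almost complex structure.
\item Every principal minor of $A$ equals $1$.
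\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. The torus acts holomorphically on a generalized Bott
manifold.

$(2)\Rightarrow(3)$. By (DJ1) we may suppose that the structure is given on
$M$. Each component of the fixed set of a subtorus is then an almost complex
submanifold. Choose the sign of each $\lambda(F)$ so that this circle acts with
weight $+1$ on the complex normal line bundle of $\pi^{-1}(F)$. We show that
$D(v)=1$ for all $v$ with these signs. This includes the normalization
$a^k_{kj}=1$.

Let $v'$ be a vertex with $j_k\ne0$, and let $v$ be obtained from it by
changing $j_k$ to $0$. It is enough to prove $D(v')=D(v)$. Put $F=F^k_{j_k}$
and $F'=F^k_0$. The list $\mathcal B(v')$ arises from $\mathcal B(v)$ by
replacing $\lambda(F)$ with $-\lambda(F')$. Over the edge $vv'$ lies an almost
complex $2$-sphere. The torus rotates it, so its tangent weights at the poles
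over $v$ and $v'$ are opposite, say $w$ and $-w$. These two tangent lines are
normal to $\pi^{-1}(F)$ and $\pi^{-1}(F')$ respectively, whence
\[
w(\lambda(F))=1=w(-\lambda(F')).
\]
The other $n-1$ vectors of $\mathcal B(v)$ fix the sphere, so they span
$\ker w$. Thus $\lambda(F)$ and $-\lambda(F')$ differ by a combination of those
vectors, and $D(v')=D(v)$.

$(3)\Rightarrow(1)$. Suppose that $\Gamma$ has a directed cycle, and renumber
so that $1\to2\to\dots\to s\to1$ is a shortest one. There are no other arrows
among $1,\dots,s$, since one would give a shorter cycle. For $k=1,\dots,s$
choose $j_k$ with $b_k=a^k_{k-1,j_k}\ne0$, reading $k-1$ modulo $s$. Then
\[
D(j_1,\dots,j_s,0,\dots,0)=1+(-1)^{s-1}b_1\cdots b_s\ne1,
\]
contrary to (3). So $\Gamma$ has no directed cycle, and
Proposition~\ref{prop:tower} applies.
\end{proof}

\begin{remark}
The equivalence of (1) and (3) goes back to \cite[Theorem 6]{Do}; see also
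\cite[Lemma 3.3]{MP}. Computing the minor of a chordless cycle is a standard
device in matrix theory (see, e.g., \cite{ES}). The step $(2)\Rightarrow(3)$ is
a form of the known fact that all fixed points of an almost complex quasitoric
manifold have positive sign; compare \cite[Theorem 3.4]{MP}.

For small covers the entries of $A$ lie in $\Z/2$, so (3) always holds. The
proofs of $(3)\Rightarrow(1)$ and Proposition~\ref{prop:tower}, with $\R$ and
$\{\pm1\}$ in place of $\C$ and $S^1$, then recover \cite[Remark 6.5]{CMS}: up
to equivalence, all small covers over $P$ are real generalized Bott manifolds.
\end{remark}

\section{Cohomology ring}\label{sec:ring}

Let $y_i\in H^2(M;\Z)$ be the generator attached to $F^i_0$. By \eqref{eq:A},
the linear relations in (DJ2) say that the generator attached to $F^k_j$ is
$\sum_i a^k_{ij}y_i$ for $j\ge1$. The minimal families of facets with empty
intersection are the $\{F^k_0,\dots,F^k_{n_k}\}$. Hence, as in
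\cite[Lemma 7.1]{CMS},
\begin{equation}\label{eq:ring}
H^*(M;\R)=\R[y_1,\dots,y_m]/(g_1,\dots,g_m),\qquad
g_k=y_k\prod_{j=1}^{n_k}\Bigl(\sum_{i=1}^m a^k_{ij}y_i\Bigr).
\end{equation}
The polynomial $g_k$ is homogeneous of degree $n_k+1\ge2$, so $y_1,\dots,y_m$
is a basis of $H^2(M;\R)$.

Part (1) of the next lemma is essentially \cite[Lemma 7.2]{CMS}. Part (2) is
the key to our proof.

\begin{lemma}\label{lem:key}
Let $x=c_1y_1+\dots+c_my_m\in H^2(M;\R)$ satisfy $x^{d+1}=0$.
\begin{enumerate}
\item If $d<n_i$, then $c_i=0$.
\item If $d\le n_i$, and $b$ is a component of $\mathbf a^k_i$ with $k\ne i$,
then
\[
|c_i-bc_k|=|c_i|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:ring} there is an identity of real polynomials
\[
(c_1y_1+\dots+c_my_m)^{d+1}=h_1g_1+\dots+h_mg_m,
\]
where $h_l$ is homogeneous of degree $d-n_l$, and $h_l=0$ if $d<n_l$. In both
parts of the lemma, $h_i$ is therefore a constant.

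Evaluate at $y_i=1$, with all other variables $0$. For $l\ne i$, the polynomial
$g_l$ vanishes there because it is divisible by $y_l$, while $g_i=1$ by
\eqref{eq:minors}. So
\[
c_i^{d+1}=h_i,
\]
which proves (1).

Now write $b=a^k_{ij}$ and evaluate at $y_i=1$, $y_k=-b$, with all other
variables $0$. As before, $g_l$ vanishes for $l\ne i,k$. So does $g_k$, since
the $j$-th factor of its product takes the value $a^k_{ij}-b=0$. Finally
$g_i=\prod_{t=1}^{n_i}(1-a^k_{ij}a^i_{kt})=\pm1$ by \eqref{eq:minors}. Hence
\[
(c_i-bc_k)^{d+1}=\pm h_i=\pm c_i^{d+1},
\]
which proves (2).
\end{proof}

\section{Cohomologically product quasitoric manifolds}\label{sec:product}

Following \cite{CMS}, we call $M$ \emph{cohomologically product over $\Q$} if
\[
H^*(M;\Q)=\Q[x_1,\dots,x_m]/(x_1^{n_1+1},\dots,x_m^{n_m+1})
\]
for some classes $x_1,\dots,x_m$ of degree two. These classes then form a basis
of $H^2(M;\R)$.

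\begin{theorem}[{\cite[Theorem 8.1]{CMS}}]\label{thm:main}
Let $M$ be a quasitoric manifold over $\prod_{k=1}^m\Delta^{n_k}$ which is
cohomologically product over $\Q$. Then some conjugate of its vector matrix is
unipotent upper triangular. Consequently $M$ is equivalent, and in particular
homeomorphic, to a generalized Bott manifold.
\end{theorem}

\begin{proof}
By Section~\ref{sec:matrix} and Proposition~\ref{prop:tower}, it suffices to
show that $\Gamma$ has no directed cycle. Suppose it has one. Choose $k$ on the
cycle with $d=n_k$ as small as possible, so that Lemma~\ref{lem:key}(2) applies
to every arrow of the cycle. Let $i\to k$ be the arrow of the cycle ending at
$k$, and let $b$ be a non-zero component of $\mathbf a^k_i$.

We claim that every class $x=\sum_l c_ly_l$ with $x^{d+1}=0$ satisfies
\begin{equation}\label{eq:linear}
bc_k=2c_i.
\end{equation}
If $c_k\ne0$, this follows from $c_i-bc_k=\pm c_i$. Suppose that $c_k=0$. By
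Lemma~\ref{lem:key}(2), if the coefficient at the tail of an arrow of the cycle
is zero, then so is the coefficient at its head. Going around the cycle from
$k$ to $i$ gives $c_i=0$, and \eqref{eq:linear} holds again.

Now consider the classes $x_l$ with $n_l\le d$. They satisfy $x_l^{d+1}=0$, so
by Lemma~\ref{lem:key}(1) they lie in the span of the $y_l$ with $n_l\le d$.
They are linearly independent and there are as many of them as of these $y_l$,
so they form a basis of that span. Therefore $y_k$ is a linear combination of
classes satisfying the linear equation \eqref{eq:linear}, and must satisfy it
too. But $y_k$ has $c_k=1$ and $c_i=0$, which gives $b=0$, a contradiction.
\end{proof}

\begin{remark}
The dimensions of the projective spaces need not be prescribed. Suppose that
$H^*(M;\Q)\cong H^*(\prod_l\C P^{d_l};\Q)$ as graded rings, with all
$d_l\ge1$. Then there are $m$ factors, and $\sum d_l=n$. The standard
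generators $x_l$ form a basis of $H^2(M;\Q)$, so they can be numbered in such a
way that $y_l$ has a non-zero coefficient in $x_l$ for every $l$.
Lemma~\ref{lem:key}(1) gives $d_l\ge n_l$, and comparing sums gives $d_l=n_l$.
\end{remark}

\begin{remark}
The proof uses only a basis of $H^2(M;\R)$ with $x_l^{n_l+1}=0$, so the theorem
holds with $\R$ in place of $\Q$. It fails over $\C$. The manifold
$\C P^2\#\C P^2$ has cohomology generators $u_1,u_2$ with $u_1u_2=0$ and
$u_1^2=u_2^2$, and both classes $u_1\pm\sqrt{-1}\,u_2$ have square zero.
\end{remark}

\end{document}
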